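\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bV}{{\bf V}}
\newcommand{\Kr}{{\rm K}}
\newcommand{\Gr}{{\rm G}}
\newcommand{\Hr}{{\rm H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\QQ}{{\mathcal Q}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\RG}{{\bf R}\Gamma}
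\newcommand{\tor}{{\mathsf t}}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title[Unramified cyclic covers]{Unramified cyclic covers, torsion units\\ and Leopoldt's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $O$ be the ring of integers of a number field and $G$ a cyclic $p$-group; if $p=2$ we assume that the field is totally imaginary. We compute the Grothendieck group of coherent sheaves on all unramified $G$-covers of projective $O$-schemes. It is the first \'etale cohomology group of $\Spec O$ with coefficients in the torsion units of the group ring. Thus a refinement of the determinant of cohomology is the universal additive invariant of such covers. We deduce that Leopoldt's conjecture is equivalent to the finiteness of this Grothendieck group. For $O=\Z$, $G=\Z/p$ and $1\leq d\leq p-2$, the contribution of the covers of relative dimension $d$ is dual to $\Kr_{2d}(\Z)/p$.
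\end{abstract}
\maketitle

\centerline{\sc Contents}
\noindent \S 1. Introduction\\
\S 2. Selmer K-theory\\
\S 3. Torsion units\\
\S 4. The invariant of a cover\\
\S 5. Actions with finitely many fixed points\\
\S 6. The classification\\
\S 7. Leopoldt's conjecture\\
\S 8. Covers of prime degree over $\Z$

\section{Introduction}

Let $F$ be a number field with ring of integers $O$ and let $G$ be a finite group. By a {\sl cover} we mean a $G$-torsor $\pi:X\to Y$ with $Y$ projective over $O$. The scheme $Y$ can have any dimension, and need not be flat or regular. For cyclic $G$ we determine all the invariants of covers that behave like Euler characteristics of coherent sheaves, and all the values that they take. The answer is a Galois cohomology group. Its finiteness is Leopoldt's conjecture, and for $O=\Z$ it is built from the even K-groups of $\Z$.

We first recall the one such invariant that has been studied in depth. If $\F$ is a coherent sheaf on $Y$, then $\RG(X,\pi^*\F)$ is a perfect complex of $O[G]$-modules, as Chinburg observed [C]. Its class modulo free modules is the obstruction to a normal integral basis. When $Y$ is the spectrum of a ring of integers and $G$ has odd order, the obstruction over $\Z[G]$ vanishes by Taylor's theorem [Ta]. Pappas treated arithmetic surfaces in [P1] and schemes of any dimension in [P2]. There he used cubic structures on the determinant of cohomology to bound the obstruction by Bernoulli numbers and the groups $\Kr_{2k}(\Z)$, and he related its vanishing to Vandiver's conjecture. He also attached to a $\Z/p$-cover of relative dimension $d$ an unramified extension $t_{d+1}(X/Y)$ of $\Q(\zeta_p)$, which can carry more information than the Galois module class. He conjectured that these extensions generate the relevant eigenspace. Tame covers and non-abelian groups were considered in [CPT] and [P3].

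This raises two questions. Are there further invariants? And does the arithmetic that appears in the bounds belong to the covers themselves, or only to the method? To make them precise, let $\KK(O,G)$ be the abelian group with a generator $[X,\F]$ for each cover $X\to Y$ and each coherent sheaf $\F$ on $Y$, and with the following relations.
\smallskip

a) $[X,\F]$ is additive in short exact sequences of sheaves.

b) If $u:Y'\to Y$ is a morphism of projective $O$-schemes and $\F'$ is coherent on $Y'$, then $[X\times_YY',\F']=\sum_i(-1)^i[X,R^iu_*\F']$.

c) $[X,\F]=0$ if the torsor $X$ is trivial.
\smallskip

\noindent We write $\Fil_d\,\KK(O,G)$ for the subgroup generated by the covers of Krull dimension at most $d+1$. For flat schemes this means relative dimension at most $d$.

From now on $G$ is cyclic of order $n=p^k>1$, and {\sl $F$ is totally imaginary if $p=2$}. The case of an arbitrary cyclic group reduces to that of its Sylow subgroups (Remark \ref{sylow}). Let $V$ be the \'etale sheaf $R\mapsto R[G]^*/R^*$ on $\Spec O$, so that
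$$
\Hr^1(O,V)=\Pic(O[G])/\Pic(O),
$$
and let $\M\subset V$ be its $p$-primary torsion subsheaf. It contains the constant sheaf $G$.

\begin{thm}\label{main1}
There is a natural isomorphism
$$
\delta:\KK(O,G)\xrightarrow{\ \sim\ }\Hr^1_{\rm et}(\Spec O,\M)
$$
such that the image of $\delta[X,\F]$ in $\Pic(O[G])/\Pic(O)$ is the class of $\det_{O[G]}\RG(X,\pi^*\F)$.
\end{thm}

The covers of $\Spec O$ itself are classified by $\Hr^1(O,G)$. Passing to all dimensions therefore replaces $G$ by the sheaf of all torsion units of its group ring. The main assertion is the injectivity of $\delta$. It says that every function of pairs $(X,\F)$ that satisfies (a), (b) and (c) is determined by the determinant of cohomology, together with a canonical trivialization of one of its powers.

\begin{thm}\label{main2}
Write $F[G]=F\times\prod_iL_i$ as a product of fields, and let $\rho$ be the sum of the Leopoldt defects of the $L_i$ at $p$. Then $\KK(O,G)$ is the direct sum of $(\Q_p/\Z_p)^\rho$ and a finite $p$-group. The following are equivalent:

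i) Leopoldt's conjecture holds for $F(\zeta_n)$ at $p$;

ii) $\KK(O,G)$ is finite;

iii) $\KK(O,G)=\Fil_d\,\KK(O,G)$ for some $d$.
\end{thm}

So Leopoldt's conjecture for all number fields is equivalent to a boundedness statement: modulo the relations above, the unramified covers of prime degree over a given ring of integers are generated in bounded dimension. A different link between the Leopoldt defect and normal bases was found by Greither [Gr]. In his work the dimension is fixed, the degree $p^k$ grows, and ramification at $p$ is allowed.

\begin{thm}\label{main3}
Let $p$ be odd and put $\Fil_d=\Fil_d\,\KK(\Z,\Z/p)$. Then $\Fil_0=0$, the group $\Fil_{p-2}$ is the kernel of $p$ on $\KK(\Z,\Z/p)$, and
$$
\Fil_d/\Fil_{d-1}\simeq{\rm Hom}(\Kr_{2d}(\Z),\Z/p)\qquad\text{for } 1\leq d\leq p-2 .
$$
\end{thm}

For odd $d$ in this range the quotient is non-zero exactly when $p$ divides the numerator of $B_{d+1}$. The quotients for even $d$ all vanish exactly when $p$ satisfies Vandiver's conjecture (see [We] VI.10). For example, let $p=691$. Every cover of relative dimension at most $10$ is equivalent to zero, and some cover of relative dimension $11$ is not. The Galois module class cannot detect this cover, since it vanishes by [P2] Theorem 1.2.

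Theorem \ref{main1} is an arithmetic analogue of the theorem of Baum and Douglas [BD] that manifolds with vector bundles give all cycles and all relations for K-homology. The proof identifies both sides with the reduced homology of $BG$ with coefficients in the Selmer K-theory of $O$, a theory due to Clausen and Mathew [CM]. The idea of lifting an Euler characteristic through an assembly map comes from index theory (compare [DWW]). The difficulty is to produce cycles and relations that are {\sl proper}. We use smooth projective $G$-schemes whose non-free locus is finite over $O$. Their K-theory relative to that locus involves only finite $O$-algebras, for which K-theory and Selmer K-theory agree. What is lost in this way consists of units congruent to $1$ along the locus, and we show that these disappear when the scheme is enlarged. An alternating sum over the vertices of a cube, suggested by the cubic structures of [P2], removes the homology of the ambient scheme. We do not know the analogue of Theorem \ref{main1} for non-cyclic groups.

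In \S\ref{selmer} we collect what we need about Selmer K-theory. The homology of $BG$ is computed in \S\ref{units} and $\delta$ is defined in \S\ref{invariant}. The geometric constructions are in \S\ref{fixed}. The three theorems are proved in \S\ref{class}, \S\ref{leo} and \S\ref{overZ}.

\section{Selmer K-theory}\label{selmer}

\subsection{} All spectra are localized at $p$. For a spectrum $S$ we write $\tor S$ for the fiber of $S\to S[1/p]$. There is an exact sequence
\begin{equation}\label{tors}
0\to\pi_1S\otimes\Q_p/\Z_p\to\pi_0\tor S\to(\pi_0S)[p^\infty]\to0 ,
\end{equation}
and $\tau_{\geq0}\tor S$ depends only on $\tau_{\geq 0}S$. A {\sl category} is a small idempotent complete stable $\infty$-category. We write $\bK$ for non-connective K-theory and
$$
\bE=L_1\bK\times_{L_1\TC}\TC
$$
for Selmer K-theory [CM]. Both send exact sequences of categories to fiber sequences. The natural map $\bK\to\bE$ is a rational equivalence. We use the following facts.
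\smallskip

(E1) The fiber $\Phi$ of $\bK\to\bE$ is invariant under nilpotent extensions of associative rings, and sends Milnor squares to cartesian squares. Indeed $\Phi=\fib(\bK^{\rm inv}\to L_1\bK^{\rm inv})$ with $\bK^{\rm inv}=\fib(\bK\to\TC)$, and $\bK^{\rm inv}$ has these properties ([DGM], [LT] Theorem B).

(E2) $\bE$ commutes with filtered colimits of associative rings. Modulo $p$ this follows from [CMM] Theorem 2.7.

(E3) On a scheme of finite type over $O$ or $F$, $\bE$ is a hypercomplete \'etale sheaf ([CM] \S1.1 and Theorem 1.3).

(E4) Let $R$ be a commutative Noetherian $O$-algebra of dimension at most one whose residue fields are finite, or finite over $F$. Then $\pi_i\bK(R)\to\pi_i\bE(R)$ is bijective for $i\geq0$ ([CM] Theorems 1.1 and 1.2).

(E5) Let $R$ be a strict henselization of $O$. If its residue characteristic is $p$, then $\bK(R)\simeq\bE(R)$ ([CMM] Theorem C). Otherwise an embedding $R\subset{\bf C}$ identifies the $p$-completions of $\bE(R)$ and of periodic complex K-theory ${\rm KU}$. On $\Spec O[1/p]$ the sheaf $\pi_{2i-1}\tor\bE$ is $\Q_p/\Z_p(i)$ and $\pi_{2i}\tor\bE=0$. These statements follow from the rigidity theorems of Gabber and Suslin (see [We] VI.1--VI.3).

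\begin{lemma}\label{orders}
Let $R$ be an associative $O$-algebra that is finitely generated as a module. Suppose that $R\otimes\Q$ modulo its radical is a product of matrix algebras over fields. Then $\pi_i\bK(R)\to\pi_i\bE(R)$ is bijective for $i\geq0$.
\end{lemma}

\begin{proof}
Call $R$ good if $\pi_i\Phi(R)=0$ for $i\geq-1$. Finite fields and rings of integers of finite extensions of $F$ are good, by (E4) and the vanishing of their negative K-groups. By (E1) and Morita invariance all finite rings are good.

Let $T$ be the torsion ideal of $R$, killed by $m>0$. Then $mR$ maps isomorphically to an ideal of $R/T$. The Mayer--Vietoris sequence of the resulting Milnor square shows that $R$ is good if $R/T$ is. Dividing by a nilpotent ideal, we can then assume that $R$ is an order in a product of matrix algebras over number fields. Choose a maximal order $R'\supset R$ and $m>0$ with $mR'\subset R$. The ring $R'$ is Morita equivalent to a product of rings of integers, so it is good. The Milnor square for the ideal $mR'$ shows that $R$ is good.
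\end{proof}

\subsection{} If $G$ acts on a category $\CC$, we write $\CC_{hG}$ for the colimit of the action. It is the thick subcategory of ${\rm Ind}(\CC)^{hG}$ generated by the induced objects, and its formation preserves exact sequences. If $G$ acts on a ring $A$, then $\Perf(A)_{hG}=\Perf(A*G)$, where $A*G$ is the skew group ring. If $\pi:X\to Y$ is a $G$-torsor, then $\pi_*$ identifies $\Perf(X)_{hG}$ with $\Perf(Y)$. There is an assembly map
$$
\alpha:\bE(\CC)_{hG}\to\bE(\CC_{hG}),
$$
which is natural for equivariant functors.

Our assumption on $F$ gives a uniform bound for the $p$-local cohomological dimension of the schemes \'etale over a given scheme $Y$ of finite type over $O$ or $F$. By the descent spectral sequence, a direct sum of hypercomplete sheaves on $Y_{\rm et}$, formed in presheaves, is then a hypercomplete sheaf. So the same is true for every colimit.

\begin{lemma}\label{descent}
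Let $X\to Y$ be a $G$-torsor of schemes of finite type over $O$ or $F$. Then $\alpha:\bE(X)_{hG}\to\bE(Y)$ is an equivalence. The same holds with supports in a closed subset $Z\subset Y$.
\end{lemma}

\begin{proof}
By (E3) and the preceding remark, $Y'\mapsto\bE(X\times_YY')_{hG}$ is a hypercomplete sheaf on $Y_{\rm et}$. Its map to $\bE(Y')$ is an equivalence whenever the torsor is trivial over $Y'$, hence always. For supports, compare $Y$ and $Y-Z$.
\end{proof}

\section{Torsion units}\label{units}

\subsection{} We identify $V(R)$ with the group of units of augmentation $1$ in $R[G]$. Let $j:\Spec O[1/p]\to\Spec O$ be the inclusion. The following is a form of Higman's theorem on units of finite order.

\begin{lemma}\label{higman}
The stalk of $\M$ at a point of characteristic $p$ is $G$. Hence there is an exact sequence
\begin{equation}\label{Mseq}
0\to j_!j^*\M\to\M\to\bigoplus\nolimits_{v|p}G\to0 .
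\end{equation}
\end{lemma}

\begin{proof}
Let $u=\sum u_gg$ lie in the stalk. Each $u_g=n^{-1}\sum_\chi\chi(u)\chi(g)^{-1}$ lies in $\Q(\mu_{p^\infty})$. It is integral away from $p$ by this formula, and integral at the unique prime above $p$ by hypothesis. In every complex embedding $\sum_g|u_g|^2=1$. A non-zero algebraic integer has a conjugate of absolute value at least $1$, so only one $u_g$ is non-zero. It equals $1$ by the augmentation.
\end{proof}

\subsection{} Let $R$ be $F$ or an \'etale $O$-algebra, with trivial action of $G$. The maps from $\bE(R)$ to $\bE(R)_{hG}$ and to $\bE(R[G])$ are split by the augmentation. Denote their cofibers by
$$
\bH(R)=\bE(R)\otimes\Sigma^\infty BG\quad\text{and}\quad\overline\bE(R),
$$
and define $\overline\bK(R)$ in the same way. Then $\bH$ is a hypercomplete sheaf and $\tor\bH=\bH$.

Put $\bV(R)=\RG(R_{\rm et},V)[1]$ and $\Pic^{\tor}(R)=\pi_0\tor\bV(R)$. An element of $\Pic^\tor(R)$ can be viewed as an invertible $R[G]$-module, rigidified along the augmentation, with a trivialization of some $p$-power tensor power. The homotopy sheaves of $\tor\bV$ are $\M$ in degree $1$ and $V\otimes\Q_p/\Z_p$ in degree $0$. Therefore
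$$
\Hr^1(R,\M)\subset\Pic^\tor(R)
$$
is the subgroup of \'etale locally trivial classes.

The determinant maps the rank zero part of $\tau_{\geq0}\bK(R[G])$ to $\bV(R)$, and is trivial on the rank zero part of $\tau_{\geq 0}\bK(R)$. Since the group of ranks is torsion free, passing to the rank zero part does not change $\tau_{\geq0}\tor\bK$. Using (E4) we obtain a natural map
$$
\beta:\tau_{\geq0}\bH(R)\xrightarrow{\ \alpha\ }\tau_{\geq0}\tor\overline\bE(R)\simeq\tau_{\geq0}\tor\overline\bK(R)\xrightarrow{\ \det\ }\tor\bV(R).
$$

\begin{prop}\label{homology}
For $R=O$ and $R=F$, the map $\beta:\pi_0\bH(R)\to\Pic^\tor(R)$ is injective with image $\Hr^1(R,\M)$.
\end{prop}

\begin{proof}
We compute the homotopy sheaves of $\bH$ at a strict henselization $R'$ of $O$, using (E2) and (E5).

In residue characteristic $p$, the spectrum $\bE(R')$ is connective with $\pi_0=\Z_{(p)}$. So $\pi_0\bH(R')=0$ and $\pi_1\bH(R')=G$. The map $\beta$ sends $g$ to the unit $g$, up to a sign convention. By Lemma \ref{higman} it is an isomorphism on $\pi_1$.

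In the other characteristics, the assembly map becomes after $p$-completion the map
$$
{\rm KU}\otimes\Sigma^\infty_+BG\to\prod\nolimits_\chi{\rm KU}
$$
given by the line bundles on $BG$ attached to the characters $\chi$ of $G$. Its ${\rm KU}_p$-linear dual is the map $R(G)\otimes\Z_p\to{\rm KU}^*(BG;\Z_p)$. This is an isomorphism by Atiyah's completion theorem [A], since $G$ is a $p$-group. So $\alpha$ is an equivalence modulo $p$, and $\bH\simeq\tor\overline\bE$ on $\Spec O[1/p]$. There we get $\pi_0\bH=\pi_2\bH=0$ and $\pi_3\bH=\M(1)$, and $\beta$ identifies $\pi_1\bH$ with $\M$.

Let $\bH'$ be the connective cover of $\bH$ in sheaves; then $\pi_0\bH'(R)=\pi_0\bH(R)$. The map $\beta$ extends to $\bH'\to\tor\bV$. By the above it factors through $\M[1]$, and the fiber of $\bH'\to\M[1]$ is $\tau_{\geq2}\bH$. It remains to show that $\Hr^s(R,\pi_t\bH)=0$ for $s\geq t\geq2$.

For $R=F$ this is clear, because $\pi_2\bH$ vanishes there and ${\rm cd}_p(F)=2$. Let $R=O$, which has $p$-cohomological dimension $3$. The sheaf $\pi_2\bH$ is supported on finitely many closed points, so it has no cohomology above degree $1$. For the same reason $\Hr^3(O,\pi_3\bH)=\Hr^3(O,j_!j^*\M(1))$. We have $j^*\M=\Lambda\otimes\Q_p/\Z_p(1)$ for a lattice $\Lambda$ with finite Galois action. By Artin--Verdier duality ([Mi] II.3) the last group is dual to $\Hr^0(O[1/p],\Lambda^\vee\otimes\Z_p(-1))$, which is zero.
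\end{proof}

\section{The invariant of a cover}\label{invariant}

\subsection{} We begin with an elementary bound (compare [P1]).

\begin{lemma}\label{exponent}
The group $\Fil_d\,\KK(O,G)$ is killed by $n^{d+2}$. In particular $\KK(O,G)$ is a $p$-primary torsion group.
\end{lemma}

\begin{proof}
Multiplication by $n-[\pi_*\O_X]$ lowers the dimension of supports in $\Gr_0(Y)$. If $\dim Y\leq d+1$, it follows that $n^{d+2}\Gr_0(Y)\subset[\pi_*\O_X]\cdot\Gr_0(Y)\subset\pi_*\Gr_0(X)$. The torsor is trivial over $X$, so we conclude by (b) and (c).
\end{proof}

\begin{Remark}\label{sylow}
The same proof shows that $\KK(O,G')$ is a torsion group for any cyclic group $G'$. Its $p$-primary part is $\KK(O,G)$, where $G$ is the Sylow $p$-subgroup. Indeed, extension of the structure group along $G\to G'$ is split injective. For surjectivity let $X\to Y$ be a $G'$-cover. The map $X/G\to Y$ has degree prime to $p$, so $\Gr_0(X/G)_{(p)}\to\Gr_0(Y)_{(p)}$ is onto, and over $X/G$ the torsor is induced from $G$.
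\end{Remark}

\subsection{} Let $\pi:X\to Y$ be a cover and $\F$ a bounded complex on $Y$ with coherent cohomology. Let $f:X\to W$ be an equivariant map to a smooth projective $O$-scheme with an action of $G$. The equivariant functor
$$
\Perf(X)\to\Perf(W),\qquad M\mapsto{\bf R}f_*(M\otimes\pi^*\F)
$$
and Lemma \ref{descent} give a map $\bE(Y)\simeq\bE(X)_{hG}\to\bE(W)_{hG}$. We denote the image of the class of $\O_Y$ by
$$
\iota_f(\F)\in\pi_0(\bE(W)_{hG}).
$$
It is compatible with direct image along equivariant maps $W\to W'$. For $W=\Spec O$ we write $\iota(X,\F)$. We define
$$
\delta[X,\F]\in\Hr^1(O,\M)
$$
by projecting $\iota(X,\F)$ to $\pi_0\bH(O)$ and applying Proposition \ref{homology}.

\begin{prop}\label{delta}
This defines a homomorphism $\delta:\KK(O,G)\to\Hr^1(O,\M)$. The image of $\delta[X,\F]$ in $\Hr^1(O,V)$ is the class of $\det_{O[G]}\RG(X,\pi^*\F)$.
\end{prop}

\begin{proof}
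An exact triangle of complexes $\F$ gives an exact triangle of equivariant functors. So $\iota$ is additive. In (b), put $X'=X\times_YY'$ and let $u_X:X'\to X$ be the projection. By the projection formula, the functor attached to ${\bf R}u_*\F'$ is the composite of $u_X^*$ with the functor attached to $\F'$. Under the equivalences of Lemma \ref{descent}, $u_X^*$ corresponds to $u^*$, and $u^*\O_Y=\O_{Y'}$. This proves (b). By (b), it is enough to check (c) for $Y=\Spec O$, where $\iota$ comes from $\pi_0\bE(O)$.

By the naturality of $\alpha$, the element $\alpha(\iota(X,\F))$ is the class of $\RG(X,\pi^*\F)$ in $\pi_0\bE(O[G])$. This gives the last assertion after localization at $p$. That suffices: the class of the determinant satisfies (a), (b) and (c), so it is $p$-primary torsion by Lemma \ref{exponent}.
\end{proof}

\begin{Remark}\label{properties}
The construction works equally over $F$. We will use the following properties in \S\ref{overZ}.

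i) It commutes with base change from $O$ to $F$, and to the integers of a larger number field.

ii) Let $\chi:G\to F^*$ be a character and $L_\chi$ the associated line bundle on $Y_F$. Replacing $\F$ by $\F\otimes L_\chi$ twists the equivariant functor by $\chi$. So it changes $\delta$ by the corresponding automorphism of $F[G]$.

iii) If $Y=\Spec F$, then $\delta[X,\O_Y]$ is, up to sign, the image of the class of $X$ under $\Hr^1(F,G)\to\Hr^1(F,\M)$. Indeed, the construction is functorial in the torsor, so it comes from a map of pointed \'etale stacks $BG\to B\M$. On automorphisms of the trivial torsor this map is the determinant of $g$ acting on $F[G]$.
\end{Remark}

\section{Actions with finitely many fixed points}\label{fixed}

\subsection{} Let $C=\langle c\rangle$ be the subgroup of $G$ of order $p$. For a coset $D\in G/C$ let ${\bf P}_D$ be the projective space of lines in the free $O$-module with basis $(\epsilon_g)_{g\in D}$. Put
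$$
W_1=\prod\nolimits_{D\in G/C}{\bf P}_D,\qquad W_N=(W_1)^N ,
$$
with $G$ permuting the $\epsilon_g$ by translation. The section $e$ with all coordinates equal to $1$ is fixed by $G$.

Let $B_N\subset W_N$ be the reduced closed subscheme of points with non-trivial inertia. Every non-trivial subgroup of $G$ contains $C$, and the fixed scheme of $C$ in ${\bf P}_D$ is $\{(1:\zeta:\cdots:\zeta^{p-1})\}\simeq\mu_p$. So $B_N$ is {\sl finite over $O$}. It lies in the affine open set $T_N$ where all coordinates are invertible.

Let $\QQ$ be the equivariant vector bundle on $W_1$ which is the quotient of $\bigoplus_g\O\epsilon_g$ by the tautological lines. Let $h$ be a function on a $G$-scheme $U$ such that, for each $D$, the functions $g(h)$ with $g\in D$ have no common zero. Then $\sum_gg(h)\epsilon_g$ defines an equivariant map
$$
s_h:U\to W_1 .
$$
It also defines an invariant regular section of $\QQ$ on $U\times W_1$, whose zero scheme is the graph of $s_h$. For $h=1$ we get the constant map $e$.

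\begin{lemma}\label{versal}
The group $\KK(O,G)$ is generated by the classes of covers $X$ that admit an equivariant map to $W_N-B_N$ for some $N$.
\end{lemma}

\begin{proof}
By d\'evissage and induction on the dimension, it is enough to find such a cover over a birational modification of a given integral $Y$. The $C$-torsor $X\to X/C$ has a normal basis over any semi-local scheme. So there are non-empty open sets $U_1,\ldots,U_N$ covering $Y$ and functions $h_i$ on $\pi^{-1}(U_i)$ that generate a normal basis for $C$. At a geometric point, each vector $(g(h_i))_{g\in D}$ generates the regular representation of $C$. It is therefore non-zero and not an eigenvector, and $s_{h_i}$ maps $\pi^{-1}(U_i)$ to $W_1-B_1$.

Let $X'\subset X\times W_N$ be the closure of the graph of $(s_{h_1},\ldots,s_{h_N})$ over $\bigcap U_i$. It is a cover, and $X'/G\to Y$ is birational. Over $U_i$ the $i$-th coordinate of $X'\to W_N$ is $s_{h_i}$. So the image of $X'$ misses $B_N$.
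\end{proof}

\subsection{} Let $A_N$ be the localization of $\O(T_N)$ at the functions equal to $1$ on $B_N$. The ideal $I_N\subset A_N$ of $B_N$ lies in the Jacobson radical. The open sets $T_N[1/s]$, with $s$ invariant and equal to $1$ on $B_N$, are cofinal among the neighborhoods of $B_N$ in $W_N$.

Put $\DD_N=\Perf(W_N)$. Let $\DD_N^{\rm fr}$ be the subcategory of complexes whose support is disjoint from $B_N$. By [TT] there is an exact sequence $\DD_N^{\rm fr}\to\DD_N\to\Perf(A_N)$. For $\bL=\bK$ or $\bE$ and $r\geq1$ we set
\begin{align*}
P^\bL_N&=\bL((\DD^{\rm fr}_N)_{hG})=\fib\bigl(\bL((\DD_N)_{hG})\to\bL(A_N*G)\bigr),\\
Q^\bL_{N,r}&=\fib\bigl(\bL((\DD_N)_{hG})\to\bL((A_N/I_N^r)*G)\bigr).
\end{align*}
There is a natural map $P_N^\bL\to Q^\bL_{N,r}$.

The scheme $(W_N-B_N)/G$ is regular. So $\pi_0P^\bK_N$ is the direct limit of the groups $\Gr_0(Z/G)_{(p)}$, over the $G$-stable closed subsets $Z\subset W_N$ disjoint from $B_N$. Each $Z\to Z/G$ is a cover, and we obtain a homomorphism
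$$
{\rm cl}:\pi_0P^\bK_N\to\KK(O,G).
$$
On the other hand, Lemma \ref{descent} and (E2) give a fiber sequence
\begin{equation}\label{PE}
P^\bE_N\to\bE(W_N)_{hG}\to\bE(A_N)_{hG}.
\end{equation}
If $f:Z\to W_N$ is the inclusion and $\F$ is a sheaf on $Z/G$, the image of $[\F]\in\pi_0P^\bK_N$ in $\pi_0(\bE(W_N)_{hG})$ is $\iota_f(\F)$, by the naturality of $\alpha$. Thus $\delta\circ{\rm cl}$ is the composite
\begin{equation}\label{composite}
\pi_0P_N^\bK\to\pi_0P_N^\bE\to\pi_0(\bE(W_N)_{hG})\to\pi_0(\bE(O)_{hG})\to\pi_0\bH(O)\xrightarrow{\ \beta\ }\Hr^1(O,\M).
\end{equation}

\begin{lemma}\label{compare}
The map $\pi_iQ^\bK_{N,r}\to\pi_iQ^\bE_{N,r}$ is bijective for $i\geq0$.
\end{lemma}

\begin{proof}
By the five lemma it is enough to apply Lemma \ref{orders} to both terms in the definition of $Q_{N,r}$.

The sum of the line bundles on $W_N$ whose degrees on all the factors lie between $0$ and $p-1$ is an equivariant tilting bundle, by Beilinson's theorem. If $R$ is its endomorphism ring, then $(\DD_N)_{hG}=\Perf(R*G)$. Modulo a nilpotent ideal, $R$ is a product of copies of $O$ permuted by $G$. So modulo a nilpotent ideal $R*G$ is a product of matrix rings over group rings $O[H]$ with $H\subset G$.

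The ring $(A_N/I_N^r)*G$ is finite over $O$. The residue fields $L$ of the generic fiber of $B_N$ lie in $F(\zeta_p)$, so they have degree prime to $p$ over $F$. The stabilizer $H$ of such a point therefore acts trivially on $L$. Rationally and modulo its radical, our ring is a product of matrix algebras over the rings $L[H]$.
\end{proof}

Call $\xi\in{\rm GL}_m(A_N*G)$ {\sl $r$-trivial} if $\xi\equiv1$ modulo $I_N^r$. Let $\partial:\pi_1\bK(A_N*G)\to\pi_0P_N^\bK$ be the boundary map.

\begin{lemma}\label{lift}
The map $\pi_0P^\bK_N\to\pi_0Q^\bK_{N,r}$ is surjective. Its kernel is spanned over $\Z_{(p)}$ by the classes $\partial[\xi]$ with $\xi$ $r$-trivial.
\end{lemma}

\begin{proof}
By Nakayama's lemma, $I_N^r$ generates an ideal in the Jacobson radical of $A_N*G$. Reduction modulo such an ideal is injective on $\Kr_0$ and surjective on $\Kr_1$. The kernel on $\Kr_1$ is represented by matrices congruent to $1$, since elementary matrices lift. Now compare the two long exact sequences.
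\end{proof}

\subsection{} Let $i:W_N\to W_{N+1}$ be the map $w\mapsto(w,e)$. The functor $i_*$ is pull-back along the projection $W_{N+1}\to W_N$, followed by tensor product with the Koszul complex of the section of $\QQ$ that defines $e$. This description also gives compatible equivariant functors
$$
i_*:\Perf(A_N)\to\Perf(A_{N+1}),\qquad i_*:\Perf(A_N/I_N^r)\to\Perf(A_{N+1}/I_{N+1}^r).
$$
So the $P^\bL_N$, and the $Q^\bL_{N,r}$ for fixed $r$, form direct systems. The map ${\rm cl}$ and the direct image to $\Spec O$ are compatible with $i_*$.

\begin{lemma}\label{limit}
The map $\varinjlim_NP^\bE_N\to\varinjlim_N\bE(W_N)_{hG}$ is an equivalence.
\end{lemma}

\begin{proof}
If we forget the action of $G$, the bundle $\QQ$ is free of positive rank on $T_1$. The Koszul complex then has free terms and Euler characteristic zero. So $i_*:\bE(A_N)\to\bE(A_{N+1})$ is zero on homotopy groups, and $\varinjlim\bE(A_N)=0$. Homotopy orbits commute with direct limits, and we conclude by (\ref{PE}).
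\end{proof}

The next proposition is the step that gives relations on proper schemes.

\begin{prop}\label{kill}
For each $N$ there are $r$ and $M$ such that $i_*^M[\xi]=0$ in $\Kr_1(A_{N+M}*G)$ for every $r$-trivial $\xi$.
\end{prop}

\begin{proof}
Let $x\in\Spec A_N$ be a point outside $B_N$. Since $c$ is not in the inertia group of $x$, there is $a\in A_N$ such that $c(a)-a$ does not vanish at $x$. By prime avoidance and taking a norm, there is an invariant $b\in I_N$ that does not vanish at $x$. Then $h=1+ab$ is a unit, and $c(h)-h$ does not vanish at $x$. Hence there are units $h_1,\ldots,h_M$ of $A_N$ such that the functions $c(h_l)-h_l$ have no common zero outside $B_N$. The map
$$
s=(s_{h_1},\ldots,s_{h_M}):\Spec A_N\to W_M
$$
therefore satisfies $s^{-1}(e)\subset B_N$ as sets.

Put $A'=A_{N+M}$; its spectrum is a localization of $\Spec A_N\times W_M$. Let $Z_s$ and $Z_e$ be the intersections of $\Spec A'$ with the graphs of $s$ and of $e$. They are the zero schemes of two invariant regular sections of the {\sl same} equivariant bundle, namely the sum of the copies of $\QQ$ on the last $M$ factors. Their Koszul resolutions have the same terms. So
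\begin{equation}\label{graphs}
[\O_{Z_s}]=[\O_{Z_e}]
\end{equation}
in the Grothendieck ring of equivariant perfect complexes on $\Spec A'$. This ring acts on $\Kr_1(A'*G)$.

Let $Z'$ be the scheme theoretic union of $Z_s$ and $B_{N+M}$. The intersection $Z_e\cap Z'$ lies over $B_N$ as a set. So $I_N^r$ vanishes on it for some $r$, which we fix. Let $\xi$ be $r$-trivial. The matrix $\xi$ on $Z_e$ and the identity matrix on $Z'$ agree on the intersection. They are therefore the restrictions of a single matrix $\Xi$ over $A'*G$. This matrix is invertible, since it is congruent to $1$ modulo $I_{N+M}$.

Multiplication by $[\O_{Z_e}]$ factors through restriction to $Z_e$, and likewise for $Z_s$. By (\ref{graphs}),
$$
i_*^M[\xi]=[\O_{Z_e}]\cdot[\Xi]=[\O_{Z_s}]\cdot[\Xi]=0 ,
$$
because $\Xi$ restricts to the identity on $Z_s$.
\end{proof}

\subsection{} Put $W=W_N$. For $S\subset\{1,\ldots,m\}$ let $\Delta_S:W\to W^m$ be the map whose $l$-th component is the identity if $l\in S$, and the constant $e$ if not. Consider the map of spectra with $G$-action
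$$
\Theta_m=\sum\nolimits_S(-1)^{m-\#S}(\Delta_S)_*:\bE(W)\to\bE(W^m).
$$

\begin{lemma}\label{cube}
Every element of $\pi_0(\bE(W)_{hG})$ is killed by $\Theta_m$ for some $m\geq1$.
\end{lemma}

\begin{proof}
First forget the action. Then $\Theta_m$ is given by the correspondence
$$
\prod\nolimits_{l=1}^m{\rm pr}_{0l}^*\bigl([\O_\Delta]-[\O_{W\times e}]\bigr)\in\Kr_0(W\times W^m),
$$
where $\Delta$ is the diagonal. It is defined over $\Z$, where $\Kr_0(W\times W)=\Kr_0(W)\otimes\Kr_0(W)$. The class $[\O_\Delta]-[\O_{W\times e}]$ restricts to zero on $e\times W$. So it lies in $J\otimes\Kr_0(W)$, where $J$ is the nilpotent ideal of classes of rank zero. Hence the correspondence vanishes for some $m=m_0\geq2$, and
$$
\Theta_{m_0}\times{\rm id}:\bE(W\times W^{m-1})\to\bE(W^{m_0}\times W^{m-1})
$$
is zero on homotopy groups for every $m$.

As equivariant maps we have $\Theta_{m+m_0-1}=(\Theta_{m_0}\times{\rm id})\circ\Theta_m$. Indeed, the terms of $\Theta_m$ with $1\notin S$ are killed by $\Theta_{m_0}\times{\rm id}$, and the others give the terms of $\Theta_{m+m_0-1}$. So the maps $\Theta_{1+t(m_0-1)}$ are the successive composites in a sequence of spectra with $G$-action whose direct limit is zero. The direct limit of the homotopy orbits is then zero as well.
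\end{proof}

\section{The classification}\label{class}

We now prove Theorem \ref{main1}. By Proposition \ref{delta} it remains to show that $\delta$ is bijective.

\subsection{} Let $z\in\KK(O,G)$ satisfy $\delta(z)=0$. By Lemma \ref{versal} and relation (b), we have $z={\rm cl}(w)$ for some $w\in\pi_0P_N^\bK$. By (\ref{composite}) and Proposition \ref{homology}, the image of $w$ in $\pi_0(\bE(O)_{hG})$ comes from $\pi_0\bE(O)=\Kr_0(O)_{(p)}$. The scheme $W_N-B_N$ has an $O$-point, given by a basis vector in each factor. Subtracting a class supported on its orbit, which is a trivial torsor, we can assume that the image of $w$ in $\pi_0(\bE(O)_{hG})$ is zero.

Let $\bar w$ be the image of $w$ in $\pi_0(\bE(W_N)_{hG})$. Choose $m$ with $\Theta_m(\bar w)=0$ by Lemma \ref{cube}. For $S\neq\emptyset$ the map $\Delta_S$ is an equivariant closed immersion, so it preserves free supports. Put
$$
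w'=\sum\nolimits_{S\neq\emptyset}(-1)^{\#S+1}(\Delta_S)_*w\in\pi_0P^\bK_{Nm}.
$$
Each $(\Delta_S)_*w$ has class $z$ and the coefficients add up to $1$. So ${\rm cl}(w')=z$. Since $\Theta_m(\bar w)=0$, the image of $w'$ in $\pi_0(\bE(W_{Nm})_{hG})$ is $(\Delta_\emptyset)_*\bar w$. This is zero, because $\Delta_\emptyset$ factors through $\Spec O$.

By Lemma \ref{limit}, $w'$ maps to zero in $\pi_0P^\bE_{N'}$ for some $N'\geq Nm$. By Lemma \ref{compare} it then maps to zero in $\pi_0Q^\bK_{N',r}$ for all $r$. Choose $r$ and $M$ for $N'$ as in Proposition \ref{kill}. By Lemma \ref{lift}, the image of $w'$ in $\pi_0P^\bK_{N'}$ is a combination of classes $\partial[\xi]$ with $\xi$ $r$-trivial. So it vanishes in $\pi_0P^\bK_{N'+M}$, and $z=0$. This proves that $\delta$ is injective.

\subsection{} For surjectivity we consider the homomorphism
$$
\varepsilon:\pi_0\tor Q^\bK_{N,r}\to\pi_0\tor\bK((\DD_N)_{hG})\xrightarrow{\ \RG\ }\pi_0\tor\bK(O[G])\xrightarrow{\ \det\ }\Pic^\tor(O).
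$$
It is compatible with $i_*$. By Lemma \ref{compare} and (\ref{tors}), its source is also $\pi_0\tor Q^\bE_{N,r}$. The naturality of $\alpha$ shows that the composite of $\varepsilon$ with $\pi_0\tor P^\bE_N\to\pi_0\tor Q^\bE_{N,r}$ is
\begin{equation}\label{eps}
\pi_0\tor P^\bE_N\to\pi_0P^\bE_N\to\pi_0\bH(O)\xrightarrow{\ \beta\ }\Pic^\tor(O).
\end{equation}

\begin{lemma}\label{lefschetz}
The map $\varepsilon$ kills the subgroup $\pi_1Q^\bK_{N,r}\otimes\Q_p/\Z_p$.
\end{lemma}

\begin{proof}
It is enough to show that $\det\RG:\pi_1Q^\bK_{N,r}\to V(O)_{(p)}$ has torsion image. This can be checked over an algebraic closure $\bar F$. Write $W$ and $B$ for the fibers of $W_N$ and $B_N$ over $\bar F$. The algebra $R*G$ from the proof of Lemma \ref{compare} has finite global dimension over $\bar F$. By d\'evissage
$$
\Kr_1^G(W)=\Kr_0^G(W)\otimes\bar F^*,\qquad\Kr_1^G(B)=\Kr^G_0(B)\otimes\bar F^* .
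$$
So, after tensoring with $\Q$, the image of $\pi_1Q^\bK_{N,r}$ lies in $\ker(\Kr^G_0(W)\to\Kr_0^G(B))\otimes\bar F^*$. Every $g\neq1$ has only isolated fixed points, all in $B$. By the Lefschetz fixed point formula for coherent cohomology, the Euler characteristic of an element of this kernel has trace zero at every $g\neq1$. It is thus a multiple of the regular representation. Hence, modulo torsion, the determinant lies in the scalars $\bar F^*\subset\bar F[G]^*$.
\end{proof}

Let $y\in\pi_0\bH(O)$. We view it as an element of $\pi_0\tor(\bE(O)_{hG})$, using the splitting by the augmentation. The functor $\tor$ commutes with direct limits. So by Lemma \ref{limit}, $e_*y$ lifts to $\pi_0\tor P^\bE_N$ for some $N$. Choose $r$ and $M$ for $N$ as in Proposition \ref{kill}, and let $q\in\pi_0\tor Q^\bK_{N,r}$ be the image of this lift. By (\ref{eps}) we have $\varepsilon(q)=\beta(y)$.

By Lemma \ref{lift}, the image of $q$ in $\pi_0Q^\bK_{N,r}$ lifts to some $w\in\pi_0P_N^\bK$. A $p$-power multiple of $w$ lies in the kernel described in that lemma. So $i^M_*w$ is a torsion element by Proposition \ref{kill}, and it lifts to $\tilde w\in\pi_0\tor P^\bK_{N+M}$.

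The elements $\tilde w$ and $i_*^Mq$ have the same image in $\pi_0Q^\bK_{N+M,r}$. By (\ref{tors}) and Lemma \ref{lefschetz} they have the same image under $\varepsilon$. By (\ref{composite}) and (\ref{eps}),
$$
\delta({\rm cl}(w))=\varepsilon(\tilde w)=\varepsilon(q)=\beta(y).
$$
Since $\beta$ has image $\Hr^1(O,\M)$, the map $\delta$ is surjective. This completes the proof of Theorem \ref{main1}.\qed

\section{Leopoldt's conjecture}\label{leo}

We prove Theorem \ref{main2}. By (\ref{Mseq}), the map $\Hr^1(O,j_!j^*\M)\to\Hr^1(O,\M)$ has finite kernel and cokernel. Put $U_i=\Spec O_{L_i}[1/p]$. The sheaf $j^*\M$ is the sum of the direct images of $\mu_{p^\infty}$ from the $U_i$. So Artin--Verdier duality gives
$$
\Hr^1(O,j_!j^*\M)=\bigoplus\nolimits_i\Hr^1_c(U_i,\mu_{p^\infty})\simeq\bigoplus\nolimits_i{\rm Hom}\bigl(\Hr^2(U_i,\Z_p),\Q_p/\Z_p\bigr).
$$
The $\Z_p$-module $\Hr^2(U_i,\Z_p)$ is finitely generated, and its rank is the Leopoldt defect of $L_i$ ([NSW] X.3). By Theorem \ref{main1}, the dual of $\KK(O,G)$ is therefore a finitely generated $\Z_p$-module of rank $\rho$. This is the first assertion.

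The fields $L_i$ are subfields of $F(\zeta_n)$, and one of them equals $F(\zeta_n)$. Leopoldt's conjecture passes to subfields, so (i) is equivalent to $\rho=0$, hence to (ii). It is clear that (ii) implies (iii). If (iii) holds, then $\KK(O,G)$ has finite exponent by Lemma \ref{exponent}, and so $\rho=0$.\qed

\section{Covers of prime degree over $\Z$}\label{overZ}

In this section $p$ is odd and $G=\Z/p$. We put $F=\Q(\zeta)$, $O=\Z[\zeta]$ and ${\mathfrak p}=(1-\zeta)$, where $\zeta=\zeta_p$.

\subsection{} Away from $p$, the sheaf $\M$ consists of the $\mu_{p^\infty}$-valued functions on the character group $\widehat G$, modulo constants. Decomposing under ${\rm Aut}(G)$ we get
$$
\M[p]=\M_1\oplus\cdots\oplus\M_{p-1},
$$
where $\M_i$ consists of the homogeneous functions of degree $i$. By Lemma \ref{higman}, $\M_1=G$ and $\M_i\simeq j_!\,\Z/p(1-i)$ for $i\geq2$.

Let $R=\Z$ or $O$. Multiplication by $p$ gives an exact sequence $0\to\M[p]\to\M\to j_!j^*\M\to0$, and the last sheaf has no global sections. Since $R$ has a single prime above $p$, (\ref{Mseq}) shows that $\Hr^1(R,j_!j^*\M)$ injects into $\Hr^1(R,\M)$. Hence
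\begin{equation}\label{ptors}
\Hr^1(R,\M)[p]=\bigoplus\nolimits_{i=1}^{p-1}\Hr^1(R,\M_i).
\end{equation}

\begin{prop}\label{filt}
For $R=\Z$ or $O$ and $0\leq d\leq p-2$ we have
$$
\delta(\Fil_d\,\KK(R,G))=\bigoplus\nolimits_{i=1}^{d+1}\Hr^1(R,\M_i).
$$
\end{prop}

This implies Theorem \ref{main3}. Indeed, $\delta$ is an isomorphism and $\Hr^1(\Z,G)=0$. For $d\geq1$ the group $\Hr^1(\Z,\M_{d+1})$ is dual to $\Hr^2(\Z[1/p],\Z/p(d+1))$, which is $\Kr_{2d}(\Z)/p$ ([We] VI.8).

\subsection{} We turn to the proof of the proposition. Base change from $\Z$ to $O$ and restriction of scalars from $O$ to $\Z$ both preserve $\Fil_d$. Their composite is multiplication by $p-1$. So $\KK(\Z,G)$ injects into $\KK(O,G)$ and carries the induced filtration. It is therefore enough to treat $R=O$.

The map $\Hr^1(O,\M)\to\Hr^1(F,\M)$ is injective. To see this, note that it factors through $\Hr^1(O,j_*j^*\M)\subset\Hr^1(F,\M)$. The stalk of $j_*j^*\M$ at ${\mathfrak p}$ is $\M(F)$, because no unramified extension of $F_{\mathfrak p}$ contains $\zeta_{p^2}$. So every section of $j_*j^*\M/\M$ lifts to a global section of $j_*j^*\M$, and the claim follows.

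Fix a generator $\chi$ of $\widehat G$, with $\chi(1)=\zeta$, and write the characters as $\chi^t$. By Kummer theory, $\Hr^1(F,\M)$ is the group of functions from $\widehat G$ to $F^*\otimes\Q_p/\Z_p$, modulo constants. By Remark \ref{properties} (ii), tensoring with a suitable generator $L$ of the group of line bundles $L_{\chi^t}$ acts by the translation $t\mapsto t+1$. Let $\nabla$ be the corresponding difference operator. The sum of all translations acts as zero, so $\nabla^{p-1}$ is $p$ times an automorphism. Therefore the kernel of $\nabla^{d+1}$ consists of the functions killed by $p$ that are polynomials of degree at most $d+1$ in $t$.

If $\dim Y\leq d+1$, then $([L]-1)^{d+1}$ kills $\Gr_0(Y_F)$. So $\nabla^{d+1}$ kills $\delta[X,\F]$. With (\ref{ptors}) this proves the inclusion $\subset$.

\subsection{} For the other inclusion we use twisted forms of the Godeaux hypersurfaces. By induction on $d$, it is enough to show that $\delta(\Fil_d)$ projects onto $\Hr^1(O,\M_{d+1})$.

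By Kummer theory this group is the subgroup of $F^*/F^{*p}$ of classes $u$ such that $(u)={\mathfrak a}^p$ for some ideal ${\mathfrak a}$ and $u$ is a $p$-th power in $F_{\mathfrak p}$. For $d=0$ we use here that ${\mathfrak p}$ is principal, so that it splits in every unramified abelian extension. We can take $u\in O$ congruent to $1$ modulo a large power of ${\mathfrak p}$.

Let $G$ act on variables $x_0,\ldots,x_{d+1}$ through the distinct characters $\chi^0,\ldots,\chi^{d+1}$, and put $\ell=\sum x_i$. Let $\Lambda\subset\bigoplus Fx_i$ be the $O$-lattice that agrees with $O[G]\ell$ at ${\mathfrak p}$, and with ${\mathfrak a}x_0\oplus Ox_1\oplus\cdots\oplus Ox_{d+1}$ at the other primes. The invariant form
$$
\phi=u\prod_{g\in G}g(\ell)+(1-u)(x_1^p+\cdots+x_{d+1}^p)
$$
lies in ${\rm Sym}^p\Lambda$. The coefficient $u_i$ of $x_i^p$ in $\phi$ is $u$ for $i=0$, and $1$ otherwise. Let $X\subset{\rm Proj}({\rm Sym}\,\Lambda)$ be the zero scheme of $\phi$.

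The group $G$ acts freely on $X$. Away from ${\mathfrak p}$, the fixed points of the ambient space are the coordinate points. The form $\phi$ does not vanish there, since $u$ generates ${\mathfrak a}^p$. At ${\mathfrak p}$, the form $\ell$ generates $\Lambda$ over $O[G]$, so it does not vanish at a fixed point, and $\phi\equiv\prod g(\ell)$. Thus $X\to Y=X/G$ is a cover of dimension $d+1$.

We compute $\nabla^d\delta[X,\O_Y]$ over $F$. It is the invariant of the zero cycle $\gamma^d\cap[Y_F]$, where $\gamma=c_1(L)$. This is the cycle used in [P2] \S10 to describe $t_{d+1}(X/Y)$. The divisor $x_i=0$ descends to a Cartier divisor on $Y_F$ of class $\eta+i\gamma'$, with $\gamma'=\pm\gamma$ and $\eta$ independent of $i$. Lagrange interpolation gives
$$
d!\,\gamma'^{\,d}=\sum_{a=0}^d(-1)^a\binom da\prod_{0\leq i\leq d,\ i\neq a}(\eta+i\gamma').
$$
The product with index $a$ is cut out by the line with coordinates $x_a$ and $x_{d+1}$. No mixed monomial of degree $p$ in these two variables is invariant. So on this line $\phi=u_ax_a^p+x_{d+1}^p$. The product is thus a single $F$-point of $Y_F$, over which the torsor is given by a $p$-th root of $u_a$.

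By Remark \ref{properties} (iii), $\nabla^d\delta[X,\O_Y]$ is therefore the image in $\Hr^1(F,\M)$ of a prime-to-$p$ multiple of $u\in\Hr^1(F,G)$. The operator $\nabla^d$ kills $\M_1,\ldots,\M_d$ over $F$ and sends $t^{d+1}$ to $(d+1)!\,t$. Moreover $\Hr^1(O,G)$ injects into $\Hr^1(F,\M)$. So the component of $\delta[X,\O_Y]$ in $\Hr^1(O,\M_{d+1})$ is a prime-to-$p$ multiple of $u$. This completes the proof of Proposition \ref{filt} and of Theorem \ref{main3}.\qed

\end{document}
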